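\documentclass[a4paper,12pt]{article}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}

\title{Dynamical degrees on K3 surfaces\\ with Picard number $2$ via a Kneser neighbor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Y.~Takada constructed an automorphism of dynamical degree $(3+\sqrt5)/2$ on a projective
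K3 surface with Picard number $2$, and thereby completed the list of dynamical degrees in
this Picard number begun by K.~Hashimoto, J.~Keum and K.~Lee. We give a short proof of
Takada's results that needs no computer. The automorphism is obtained from Kond\=o's
automorphism of order $50$ by one reflection and one Kneser neighbor.
\end{abstract}

\section{Introduction}
Let $S$ be a complex K3 surface, and let $\omega_S$ span $H^{2,0}(S)$. With the
intersection form, $H^2(S,\bZ)$ is a \textit{K3 lattice}, meaning that it is even,
unimodular and of signature $(3,19)$. We write $P_S=H^2(S,\bZ)\cap\omega_S^\perp$ for the
\textit{Picard lattice}, whose rank is the \textit{Picard number}, and $T_S=P_S^\perp$ for
the \textit{transcendental lattice}. The \textit{dynamical degree} $\lambda(\phi)$ of an
automorphism $\phi$ of $S$ is the spectral radius of $\phi^*$ on $H^2(S,\bC)$.

A number $\lambda\geq1$ can be recovered from $\lambda+\lambda^{-1}$. Listing the dynamical
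degrees on projective K3 surfaces with Picard number $2$ therefore amounts to finding the set
\[
\cT=\{\lambda(\phi)+\lambda(\phi)^{-1}\mid
S\text{ a projective K3 surface},\ \operatorname{rk}P_S=2,\ \phi\in\operatorname{Aut}(S)\}.
\]
The automorphisms with $\phi^*\omega_S=\pm\omega_S$ were treated by K.~Hashimoto, J.~Keum
and K.~Lee, with the help of A.~Bir\'o's class number one theorem \cite{Biro}.

\begin{theorem}[{\cite[Main Theorem]{HKL}}]\label{th:HKL}
Let $\phi$ range over the automorphisms of projective K3 surfaces with Picard number $2$
that satisfy $\lambda(\phi)>1$ and $\phi^*\omega_S=\epsilon\omega_S$. The set of values of
$\lambda(\phi)+\lambda(\phi)^{-1}$ is $\{\alpha^2-2\mid\alpha\in\bZ_{\geq4}\}$ for
$\epsilon=1$, and $\{\alpha^2+2\mid\alpha\in\bZ_{\geq4}\setminus\{5,7,13,17\}\}$ for
$\epsilon=-1$.
\end{theorem}

Y.~Takada \cite{Takada} removed the restriction on $\phi^*\omega_S$ by proving the two
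theorems below. The purpose of this article is to give simpler proofs of both.
Throughout, $\Phi_l$ is the $l$th cyclotomic polynomial.

\begin{thmintro}[Takada]\label{th:A}
Some projective K3 surface $S$ with Picard number $2$ has an automorphism acting on
$H^2(S,\bC)$ with characteristic polynomial $(X^2-3X+1)\Phi_{50}(X)$.
\end{thmintro}

In \cite{Takada}, the required isometry of a K3 lattice is assembled by C.~McMullen's
method of twisting and gluing \cite{McMullen2011,McMullen2016}. A trace form on
$\bZ[X]/(\Phi_{50})$ is twisted by an element involving specially chosen units. The
signature and the $5$-part of the discriminant form are found by computer, and the result
is glued to a lattice of rank $2$ at the primes $5$ and $3001$.

We start instead from a K3 lattice that is already at hand, the cohomology of S.~Kond\=o's
double plane with an automorphism of order $50$ \cite{Kondo1992}. Composing this
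automorphism with the reflection in a $(-2)$-curve gives a Hodge isometry with exactly the
desired characteristic polynomial. Only the $(-2)$-classes prevent it from coming from an
automorphism, and passing to an invariant $3001$-neighbor of the lattice removes all of
them. The neighbor lies in the same rational quadratic space, so there are no units to
find, no signature to compute and no discriminant forms to match.

If $\phi$ is as in Theorem~\ref{th:A}, then $\mathrm{id}$, $\phi$ and $\phi^2$ show that
\begin{equation}\label{eq:237}
2,\,3,\,7\in\cT.
\end{equation}
The second theorem says that these are the only values to be added to those in
Theorem~\ref{th:HKL}.

\begin{thmintro}[Takada]\label{th:B}
The set $\cT$ equals
\[
\{2\}\cup\{\alpha^2-2\mid\alpha\in\bZ_{\geq3}\}\cup
\{\alpha^2+2\mid\alpha\in\bZ_{\geq1}\setminus\{2,3,5,7,13,17\}\}.
\]
\end{thmintro}

For this we use a Pfaffian to show that $\lambda(\phi)$ is a power of $(3+\sqrt5)/2$
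whenever $\phi^*\omega_S\neq\pm\omega_S$. That argument replaces both the square conditions
of \cite[Theorem 6.1]{GM} and the case analysis in \cite{Takada}.

\begin{remark}
Apart from textbook algebra and geometry, the proof of Theorem~\ref{th:A} uses only the
three standard facts on K3 surfaces stated at the start of \S\ref{sec:proof}.
Theorem~\ref{th:HKL} enters only in Theorem~\ref{th:B}, where it is quoted just as it is
in \cite{Takada}.
\end{remark}

\begin{remark}
The prime $3001$ is taken from \cite{Takada}. The idea of working at a prime modulo which
the two factors of the characteristic polynomial have a common root is McMullen's
\cite{McMullen2016}. Enlarging the determinant to remove obstructing $(-2)$-classes is also
an established idea; see for instance \cite{Brandhorst}. Neighbors are due to M.~Kneser
\cite{Kneser}, and D.~Valloni \cite{Valloni} has used neighbors of transcendental lattices
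to construct isogenous K3 surfaces. What we add is the derivation of Theorem~\ref{th:A}
from Kond\=o's example by these means.
\end{remark}

\section{Lattices}\label{sec:lattices}
Here we prove the facts on lattices that will be needed. The two lemmas are classical.

\paragraph{Lattices and isometries}
By a \textit{lattice} we mean a free $\bZ$-module $L$ of finite rank with a nondegenerate
integral symmetric bilinear form $x\cdot y$, and we put $x^2=x\cdot x$. The determinant of
a Gram matrix is written $\det L$. The lattice is \textit{even} if every $x^2$ is even, and
\textit{unimodular} if $\det L=\pm1$. A sublattice $P$ is \textit{primitive} if
$P=L\cap\bQ P$. Forms and isometries are extended to $L\otimes\bQ$ and $L\otimes\bC$ by
linearity.

\begin{lemma}\label{lem:pfaffian}
If an isometry $t$ of a unimodular lattice has characteristic polynomial $F$, then
$|F(1)F(-1)|$ is a square.
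\end{lemma}
\begin{proof}
The integral bilinear form $(x,y)\mapsto tx\cdot y-x\cdot ty=(t-t^{-1})x\cdot y$ is
alternating, so its determinant is a square. Up to sign, this determinant is
$\det(t-t^{-1})=\pm\det(t^2-1)=\pm F(1)F(-1)$.
\end{proof}

\paragraph{Neighbors}
Let $L$ be an even unimodular lattice and $p$ an odd prime. Given $v\in L\setminus pL$ with
$p^2\mid v^2$, put
\[
M=\{x\in L\mid x\cdot v\equiv0\bmod p\},\qquad
\Lambda=M+\bZ\,\frac vp\ \subset\ L\otimes\bQ.
\]
One calls $\Lambda$ the \textit{$p$-neighbor} of $L$ defined by $v$. It spans
$L\otimes\bQ$, so it has the same signature as $L$.

\begin{lemma}\label{lem:neighbor}
The neighbor $\Lambda$ is an even unimodular lattice. If $t$ is an isometry of $L$ with
$tv\equiv\mu v\bmod pL$ for some $\mu\in\bZ$, then $t\Lambda=\Lambda$.
\end{lemma}
\begin{proof}
As $L$ is even, $2p^2\mid v^2$. Hence for $x\in M$ and $k\in\bZ$, the number
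$(x+kv/p)^2=x^2+2k(x\cdot v)/p+k^2v^2/p^2$ is an even integer, and $\Lambda$ is an even
lattice. We have $[L:M]=p$ because $L$ is unimodular and $v\notin pL$, and $[\Lambda:M]=p$
because $v\in M$ and $v/p\notin M$. Thus $\det\Lambda=\det L$.

Write $tv=\mu v+pc$ with $c\in L$. Here $p\nmid\mu$, since $tv\notin pL$. For $x\in M$ we
have $\mu(tx\cdot v)\equiv tx\cdot tv=x\cdot v\equiv0\bmod p$, so $tM\subset M$. Reducing
$(tv)^2=v^2$ modulo $p^2$ gives $p^2\mid2\mu p\,(c\cdot v)$, so $c\in M$ and
$t(v/p)=\mu v/p+c\in\Lambda$. Therefore $t\Lambda\subset\Lambda$, with equality because
$\det t=\pm1$.
\end{proof}

The next proposition is our tool for removing vectors of square $-2$.

\begin{proposition}\label{prop:removal}
Let $t$ be an isometry of an even unimodular lattice $L$, let $P$ be a $t$-invariant
primitive sublattice of rank $2$, and put $T=P^\perp$. Let $p$ be an odd prime with
$p\nmid\det P$. Suppose that the characteristic polynomials of $t|_P$ and $t|_T$ have a
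common root $\mu\neq\pm1$ in $\bF_p$. Then $L$ has a $t$-invariant $p$-neighbor $\Lambda$
such that $p\mid x^2$ for all $x\in\Lambda\cap\bQ P$.
\end{proposition}
\begin{proof}
Orthogonal projection to $\bQ P$ shows that $(\det P)L\subset P\oplus T$. So $L/pL$ is the
orthogonal sum of $P/pP$ and $T/pT$, and both summands are nondegenerate. Choose $u\in P$
and $w\in T$ whose reductions are nonzero eigenvectors of $t$ with eigenvalue $\mu$. Since
$t$ is an isometry and $\mu^2\neq1$, both $u^2$ and $w^2$ are divisible by $p$.

Choose $y\in T$ with $y\cdot w\equiv1\bmod p$. Replacing $w$ by $w+jpy$ with $j\in\bZ$
changes $(u+w)^2$ by $2jp$ modulo $p^2$, so we may assume that
\[ v=u+w \]
satisfies $p^2\mid v^2$. As $v$ reduces to a nonzero eigenvector of $t$, it defines a
$t$-invariant $p$-neighbor $\Lambda=M+\bZ v/p$ by Lemma~\ref{lem:neighbor}.

Let $x\in\Lambda\cap\bQ P$, and write $x=z+kv/p$ with $z\in M$ and $0\leq k<p$. The
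equation $0=x\cdot y=z\cdot y+k(w\cdot y)/p$ forces $k=0$. Hence $x\in M\cap\bQ P\subset P$,
and $x\cdot u=x\cdot v\equiv0\bmod p$. In the nondegenerate plane $P/pP$, the isotropic
line spanned by $u$ is its own orthogonal complement. Thus $x$ reduces to a multiple of
$u$, and $p\mid x^2$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}
We use the following standard facts, for which see \cite{KondoBook}, especially
Corollary~8.13, Theorem~6.9, Proposition~4.11 and Theorem~6.1.
\begin{enumerate}
\item[(K1)] An automorphism $\phi$ of a projective K3 surface $S$ multiplies $\omega_S$ by
a root of unity. If that root has order $l$, then the characteristic polynomial of
$\phi^*|_{T_S}$ is a power of $\Phi_l$.
\item[(K2)] (Surjectivity of the period map.) Let $\Lambda$ be a K3 lattice, and let
$\omega\in\Lambda\otimes\bC$ satisfy $\omega^2=0$ and $\omega\cdot\bar\omega>0$. Then
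$(\Lambda,\bC\omega)\cong(H^2(S,\bZ),\bC\omega_S)$ for some K3 surface $S$. The surface is
projective if $P_S$ contains a class of positive square.
\item[(K3)] (Torelli theorem.) An isometry of $H^2(S,\bZ)$ preserving $\bC\omega_S$ and the
K\"ahler cone is induced by an automorphism of $S$. If $P_S$ has no class of square $-2$,
the K\"ahler cone is one of the two components of $\{x\in H^{1,1}(S,\bR)\mid x^2>0\}$.
\end{enumerate}

\subsection{Proof of Theorem \ref{th:A}}
Write $Q(X)=X^2-3X+1$, and let $\zeta$ be a primitive $25$th root of unity. Kond\=o's
example (\cite{Kondo1992}; see also \cite{Keum}) is the double plane
\[
S_0:\quad y^2=x_0^6+x_0x_1^5+x_1x_2^5\qquad\text{in }\bP(1,1,1,3)
\]
with the automorphism
\[
g(x_0:x_1:x_2:y)=(x_0:\zeta^{-5}x_1:\zeta x_2:-y).
\]
The partial derivatives $6x_0^5+x_1^5$, $5x_0x_1^4+x_2^5$ and $5x_1x_2^4$ of the sextic have
no common zero in $\bP^2$, so $S_0$ is a projective K3 surface. Put $L=H^2(S_0,\bZ)$,
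$P=P_{S_0}$, $T=T_{S_0}$ and $\omega=\omega_{S_0}$.

Over the line $x_1=0$ lie the two smooth rational curves $y=\pm x_0^3$, which $g$
interchanges. Their classes $e_1,e_2\in P$ have square $-2$. The sum $h=e_1+e_2$ is the
pullback of a line, so $h^2=2$ and hence $e_1\cdot e_2=3$. Let
$s(x)=x+(x\cdot e_1)e_1$ be the reflection in $e_1$, and define an isometry of $L$ by
\[ t=g^*\circ s. \]

\begin{lemma}\label{lem:kondo}
The lattice $P$ has rank $2$ and determinant $-5$. The isometry $t$ preserves $P$, $T$ and
$\bC\omega$, and its characteristic polynomials on $P$ and $T$ are $Q$ and $\Phi_{50}$
respectively. Moreover, $h\cdot th>0$.
\end{lemma}
\begin{proof}
In the chart $x_0=1$ we may take $\omega=dx_1\wedge dx_2/y$. So $g^*$ multiplies $\omega$ by
$-\zeta^{-4}$, which has order $50$. Since $\deg\Phi_{50}=20$ and
$0<\operatorname{rk}T\leq22$, (K1) shows that $g^*|_T$ has characteristic polynomial
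$\Phi_{50}$. Thus $P$ has rank $2$. The Gram determinant of $e_1,e_2$ is $-5$, which is
squarefree, so they form a basis of $P$.

The reflection $s$ fixes $T$ pointwise, so $t$ agrees with $g^*$ on $T$ and on $\omega$. On
$P$ we have
\[ te_1=-e_2,\qquad te_2=e_1+3e_2. \]
Hence $t|_P$ has characteristic polynomial $Q$, and $h\cdot th=h\cdot(e_1+2e_2)=3$.
\end{proof}

\begin{lemma}\label{lem:3001}
Modulo the prime $3001$, the number $\mu=124$ is a root of both $Q$ and $\Phi_{50}$.
\end{lemma}
\begin{proof}
First, $Q(124)=15005=5\cdot3001$. So the elements $a_n=\mu^n+\mu^{-n}$ of $\bF_{3001}$
satisfy $a_1=3$ and $a_{n+1}=3a_n-a_{n-1}$, and $a_0,\dots,a_5$ are $2,3,7,18,47,123$.
As $\Phi_{50}(X)=X^{20}-X^{15}+X^{10}-X^5+1$, we obtain
\[
\mu^{-10}\Phi_{50}(\mu)=a_5^2-a_5-1=15005=0\quad\text{in }\bF_{3001}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{th:A}}]
By Lemmas~\ref{lem:kondo} and~\ref{lem:3001}, Proposition~\ref{prop:removal} applies with
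$p=3001$. It gives a $t$-invariant K3 lattice $\Lambda\subset L\otimes\bQ$ such that
$\Lambda\cap\bQ P$ has no vector of square $-2$. Since $\Lambda\otimes\bQ=L\otimes\bQ$, we
may use (K2) to identify $(\Lambda,\bC\omega)$ with $(H^2(S,\bZ),\bC\omega_S)$ for a K3
surface $S$. The rational vectors orthogonal to $\omega$ are those of $\bQ P$, so
\[ P_S=\Lambda\cap\bQ P. \]
This lattice has rank $2$ and contains $ph$, whose square is positive. Thus $S$ is
projective with Picard number $2$.

The isometry $t$ preserves $\bC\omega$. The vector $h\in H^{1,1}(S,\bR)$ satisfies $h^2>0$
and $h\cdot th>0$, so $t$ also preserves each component of
$\{x\in H^{1,1}(S,\bR)\mid x^2>0\}$. As $P_S$ has no class of square $-2$, (K3) shows that
$t$ is induced by an automorphism of $S$. Its characteristic polynomial is $Q\Phi_{50}$ by
Lemma~\ref{lem:kondo}.
\end{proof}

\subsection{Proof of Theorem \ref{th:B}}
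Let $\phi$ be an automorphism of a projective K3 surface $S$ with Picard number $2$, and
suppose that $\lambda=\lambda(\phi)>1$. By (K1), $\lambda$ is the spectral radius of
$\phi^*|_{P_S}$. An isometry of a real plane of signature $(1,1)$ that preserves the
positive cone is either a reflection or has positive eigenvalues with product $1$. So the
eigenvalues of $\phi^*|_{P_S}$ are $\lambda^{\pm1}$, and $\tau=\lambda+\lambda^{-1}$ is an
integer with $\tau\geq3$. By (K1) again, the characteristic polynomial of $\phi^*$ on
$H^2(S,\bZ)$ is
\[
F(X)=(X^2-\tau X+1)\,\Phi_l(X)^m,\qquad m\deg\Phi_l=20,
\]
where $l$ is the order of $\phi^*$ on $\bC\omega_S$. Put $\eta=(1+\sqrt5)/2$. The following
statement takes the place of \cite[Proposition 3.6]{Takada}.

\begin{proposition}\label{prop:golden}
If $l\geq3$, then $\lambda=\eta^{2n}$ for some $n\geq1$.
\end{proposition}
\begin{proof}
Recall that for $l\geq3$, the value $\Phi_l(1)$ is $q$ if $l$ is a power of a prime $q$,
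and $1$ otherwise. Likewise $\Phi_l(-1)$ is $q$ if $l$ is twice a power of a prime $q$,
and $1$ otherwise. Put $c=\Phi_l(1)\Phi_l(-1)$.

By Lemma~\ref{lem:pfaffian}, $(\tau^2-4)c^m$ is a square. But $\tau^2-4$ is not a square,
as it lies strictly between $(\tau-1)^2$ and $\tau^2$. Hence $m$ is odd and $c$ is not a
square. It follows that $c$ is an odd prime $q$ and that $l=q^k$ or $2q^k$ with $k\geq1$.
Now $mq^{k-1}(q-1)=20$ with $mq^{k-1}$ odd, so $q-1\in\{4,20\}$, and therefore $q=5$.

Thus $5(\tau^2-4)$ is a square, and $\lambda=(\tau+\sqrt{\tau^2-4})/2$ is a unit of norm
$1$ in the ring of integers of $\bQ(\sqrt5)$. The fundamental unit $\eta$ has norm $-1$ and
$\lambda>1$, so $\lambda$ is a positive even power of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{th:B}}]
The set displayed in Theorem~\ref{th:B} consists of $2,3,7$ and the values in
Theorem~\ref{th:HKL}. By \eqref{eq:237} and Theorem~\ref{th:HKL}, it is contained in $\cT$.

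Conversely, let $\tau\in\cT\setminus\{2\}$ come from an automorphism $\phi$ as above. If
$l\leq2$, then $\tau$ belongs to the displayed set by Theorem~\ref{th:HKL}. If $l\geq3$,
then Proposition~\ref{prop:golden} gives
\[
\tau=\eta^{2n}+\eta^{-2n}=\alpha_n^2-2(-1)^n,\qquad\alpha_n=\eta^n+(-\eta)^{-n}.
\]
Here $\alpha_1,\alpha_2,\dots$ is the increasing sequence of Lucas numbers
$1,3,4,7,11,18,29,\dots$. For even $n$ we have $\tau=\alpha_n^2-2$ with $\alpha_n\geq3$.
For odd $n$ we have $\tau=\alpha_n^2+2$, where $\alpha_n$ is $1$, $4$, $11$ or at least
$29$. In both cases $\tau$ belongs to the displayed set.
\end{proof}

\end{document}
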